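\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\pr}{pr}

\title{A Prym--Torelli theorem for almost all coverings of any curve}
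\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be any smooth complex curve of genus at least $2$. We prove that a covering of $C$ of large degree, with arbitrary monodromy and with branch points in a fixed finite set, is determined by its polarised Prym variety, unless its monodromy graph can be cut into small pieces by removing few edges. In fact the polarised Prym variety then lies in no other Jacobian. It follows that the Prym--Torelli theorem holds for a proportion tending to $1$ of all \'etale coverings of $C$, and for all Galois coverings in question whose group is non-abelian, simple and large.
\end{abstract}
\maketitle

\section*{Introduction}

Let $f:X\to C$ be a covering of degree $d$ of a smooth complex projective curve of genus $g\geq 2$. Its Prym variety $P(f)$ is the identity component of the kernel of $f_*:JX\to JC$, and the theta divisor of $JX$ cuts out a polarisation $\Xi$ on it. The Prym--Torelli problem asks whether $f$ can be recovered from $(P(f),\Xi)$.

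For \'etale double coverings the answer is positive generically when $g\geq7$ (\cite{FS}), but not everywhere (\cite{Do}). For double coverings with six or more branch points it is always positive (\cite{NO}). In higher degree, the positive answers concern abelian coverings. They include Klein coverings of curves of genus $2$ (\cite{BO20}) and of hyperelliptic curves of genus $3$ (\cite{BO26}, the starting point of this paper), $\ZZ_3^2$-coverings in genus $2$ (\cite{BS25}), cyclic coverings of hyperelliptic curves (\cite{NOPS}, \cite{BNOS}, \cite{Sh}) and general cyclic coverings in genus $g\geq7$ (\cite{BS26}). These results rest on finding the deck group among the automorphisms of $P(f)$.

Most coverings have no deck transformations, and we know of no Prym--Torelli theorem for them in the literature. In the first case, that of non-cyclic \'etale triple coverings in genus $2$, the Prym map has degree $10$ (\cite{LO}). The closest general statement is the generic Torelli theorem of \cite{LLS}. It applies to local systems of small rank compared with the genus, and it uses a variation of Hodge structure rather than a single abelian variety.

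Here we allow every base curve and every monodromy group. Fix $C$, a finite set $B\subset C$, possibly empty, and standard generators of $\pi=\pi_1(C\setminus B)$, that is, $a_1,b_1,\ldots,a_g,b_g$ and one loop around each point of $B$. If $f$ is unramified outside $B$, then $\pi$ acts on a fibre $U$ of $f$. The \emph{monodromy graph} has vertex set $U$ and an edge from $x$ to $sx$ for each $x\in U$ and each generator $s$. We call $f$ \emph{$\alpha$-fragile} if one can delete at most $d^{1-\alpha}$ edges so that every remaining component has at most $d^{1-\alpha}$ vertices.

\begin{thm}\label{main}
For every $g\geq2$ there is $\alpha=\alpha(g)\in(0,1)$ with the following property. Fix $C$ of genus $g$, the set $B$ and the generators. Let $f:X\to C$ be a covering which is unramified outside $B$ and not $\alpha$-fragile, and whose degree is large enough in terms of the fixed data. Then:
\begin{enumerate}
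\item if $Y$ is any smooth curve and $T:P(f)\to JY$ is a homomorphism with $T^*\Theta_Y\equiv\Xi$, then $T=\pm\varphi_*|_{P(f)}$ for an isomorphism $\varphi:X\to Y$;
\item every finite morphism of smooth curves whose polarised Prym variety is isomorphic to $(P(f),\Xi)$ is isomorphic to $f$.
\end{enumerate}
\end{thm}

No genericity is assumed on $C$, and nothing at all is assumed on the second covering in (2). When (2) holds, we say that $f$ is \emph{determined by its Prym variety}.

The proof runs as follows. For $\xi\in JY$ and general line bundles $N,N'$ on $Y$, the products of sections of $N\otimes\xi$ and $N'\otimes\xi^{-1}$ span a subspace of $H^0(N\otimes N')$ which moves slowly with $\xi$. The subspaces attached to several points are independent, unless two of the points differ by a divisor with few terms. On a highly connected curve, however, slowly moving subspaces cannot be independent. We construct such a curve in $P(f)$, and deduce that $T$ comes from a correspondence of small degree. A numerical argument then turns this correspondence into an isomorphism.

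The analytic step adapts the eigenvalue bounds of Yang--Yau \cite{YY}, Bourguignon--Li--Yau \cite{BLY} and Arezzo--Ghigi--Loi \cite{AGL}; see also \cite{Ko}. Expansion of monodromy graphs was used to bound the ordinary gonality in \cite{EHK}.

Expanders are not fragile, so known results on expansion give the following statements, proved in Section \ref{sec:app}.

\begin{thm}\label{app}
Let $C$ be any curve of genus $g\geq2$, let $B\subset C$ be finite and let $M\geq1$.
\begin{enumerate}
\item The proportion of subgroups of index $d$ in $\pi_1(C)$ whose covering is determined by its Prym variety tends to $1$ as $d\to\infty$.
\item Up to finitely many exceptions, a covering of $C$ of degree $d$ unramified outside $B$ is determined by its Prym variety if its monodromy group is non-abelian simple of order at most $d^M$.
\item For $d\geq d_0(g,M)$, the Prym map of \'etale coverings of degree $d$ in genus $g$ is generically injective on every component with monodromy as in {\rm(2)}.
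\end{enumerate}
\end{thm}

We do not settle the Prym--Torelli problem for all coverings. The method does not reach fragile coverings, such as cyclic \'etale coverings of large degree. Nor does it reach small degrees, so it does not decide the question on Klein coverings asked in \cite{BO26}.

Section 1 collects facts on correspondences and on multiplication of sections. Sections 2, 3 and 4 lead from a curve of low degree in a Jacobian to a correspondence, and then to an isomorphism. The curve is constructed in Section 5, and Theorem \ref{main} is proved in Section 6. Section 7 contains the applications.

\section{Preliminaries}

Unless stated otherwise, curves are smooth, connected and projective over $\CC$. For a finite map $Z'\to Z$ one has $\gon Z\leq\gon Z'\leq\deg(Z'/Z)\gon Z$. Throughout, $Y$ is a curve of genus $h\geq2$ and gonality $\gamma$. We fix $\tau:Y\to\PP^1$ of degree $\gamma$ and put $A=\tau^*\cO(1)$. The letter $Z$ denotes a curve of genus $g_Z$, and $p$ denotes the projection of a product onto $Z$. We often omit $\otimes$ between line bundles.

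\subsection{Homomorphisms and correspondences}
The principal polarisations make the tangent spaces of Jacobians Hermitian. For a homomorphism $u:JZ\to JY$, let $\rk u$, $|u|$ and $\|u\|$ be the rank, the operator norm and the Hilbert--Schmidt norm of its differential. Then $\|u\|^2$ is the degree of the pullback of $\Theta_Y$ under $Z\to JZ\to JY$, and $\|u\|^2\leq|u|^2\rk u$.

By a \emph{correspondence} we mean a divisor $D=\sum m_i\Gamma_i$ on $Y\times Z$ all of whose components dominate both factors. It induces a homomorphism $u_D:JZ\to JY$. We set
$$
l(D)=\sum|m_i|\deg(\Gamma_i/Z),\qquad e(D)=\sum|m_i|\deg(\Gamma_i/Y).
$$
Pullback and pushforward along a map of degree $a$ have operator norm at most $\sqrt a$. So the Cauchy--Schwarz inequality gives
\begin{equation}\label{opnorm}
|u_D|^2\leq l(D)e(D).
\end{equation}
If $\langle\ ,\ \rangle$ is the real bilinear form of $\|\cdot\|^2$, then effective correspondences satisfy (see \cite[\S11.5]{BL})
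\begin{equation}\label{inter}
D\cdot D'=l(D)e(D')+l(D')e(D)-2\langle u_D,u_{D'}\rangle .
\end{equation}

\begin{defn}
Let $Y_k-Y_k\subset JY$ be the closed set of differences of two effective divisors of degree $k$. A homomorphism $u:JZ\to JY$ is \emph{$k$-sparse} if $u(z-z')\in Y_k-Y_k$ for all $z,z'\in Z$.
\end{defn}

\begin{lem}\label{picard}
Let $\cL$ be a line bundle on $Y\times Z$ which induces $u$ and has degree $e$ on $\{y\}\times Z$. Let $r\geq1$, and let $N$ be a general line bundle on $Y$ with $\deg N\cL_z=h-1+r$. Then $p_*(N\cL)$ is a vector bundle with fibres $H^0(N\cL_z)$. It has rank $r$ and degree $re-\|u\|^2$.
\end{lem}
\begin{proof}
The special line bundles have codimension at least $2$ in $\Pic^{h-1+r}(Y)$, so a general translate of a curve misses them. Hence $H^1(N\cL_z)=0$ for all $z$. Riemann--Roch on $Y\times Z$ gives $\chi(N\cL)=r(e+1-g_Z)-\|u\|^2$, and the degree follows.
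\end{proof}

\subsection{Twists by a general line bundle}
The last step of the next proof is the first order argument familiar from generic vanishing (\cite{GL}).

\begin{lem}\label{twist}
Let $E$ be a vector bundle of rank at most $\rho$ on $Y$ and let $r\geq0$. There is a subbundle $E_1\subset E$ with $\deg E_1\geq-\rho(\rho+r)$ such that $H^0(E_1\otimes L)=H^0(E\otimes L)$ for general $L\in\Pic^{h-1+r}(Y)$.
\end{lem}
\begin{proof}
For a line bundle $L$, let $E_L\subset E$ be the subbundle such that $E_L\otimes L$ is generically generated by $H^0(E\otimes L)$. Then $E_L\subset E_{L(y)}$ for all $y\in Y$. So the rank $\rho_j$ of $E_L$, for general $L$ of degree $h-1+j$, is non-decreasing in $j$. Hence $\rho_j=\rho_{j+1}$ for some $j$ with $r\leq j\leq r+\rho$.

In this degree, $E_L=E_{L(y)}=E_{L(y-y')}$ for general $(L,y,y')$. Two general line bundles of the same degree are joined by $h$ such steps. Therefore $E_L$ is one and the same subbundle $E_1$ for all general $L$ of degree $h-1+j$. Adding general points shows that $E_L\subset E_1$ for general $L$ of degree $h-1+r$.

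Take $L$ general of degree $h-1+j$. Since $h^0(E_1\otimes L)$ is constant near $L$, all sections deform with $L$. So their cup products with $H^1(\cO_Y)$ vanish. By Serre duality, the pairing
$$
H^0(E_1\otimes L)\otimes H^0(K_Y\otimes E_1^\vee\otimes L^{-1})\to H^0(K_Y)
$$
is zero. As $E_1\otimes L$ is generically generated, $H^1(E_1\otimes L)=0$. Thus $\deg E_1+j\rk E_1=\chi(E_1\otimes L)\geq0$.
\end{proof}

For line bundles $N,N'$ on $Y$ and $\xi\in JY$, let $W_\xi$ be the image of the multiplication map
$$
\mu_\xi:H^0(N\xi)\otimes H^0(N'\xi^{-1})\to H^0(NN').
$$

\begin{lem}\label{indep}
Let $r,r'\geq1$ and $\xi_1,\ldots,\xi_m\in JY$. Let $N,N'$ be general of degrees $h-1+r$ and $h-1+r'$.
\begin{enumerate}
\item If $\gamma>r(r+r')$, then $\mu_{\xi_1}$ is injective.
\item Let $k=mr(mr+r')$. If $\xi_i\xi_j^{-1}\notin Y_k-Y_k$ for all $i\neq j$, then the sum $W_{\xi_1}+\cdots+W_{\xi_m}$ is direct.
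\end{enumerate}
\end{lem}
\begin{proof}
For (1) we take $m=1$. Put $F_i=H^0(N\xi_i)\otimes\xi_i^{-1}$, and let $E$ be the kernel of the evaluation map $\bigoplus F_i\to N$. The kernel of $\sum\mu_{\xi_i}$ is $H^0(E\otimes N')$. By Lemma \ref{twist} it equals $H^0(E_1\otimes N')$ for a subbundle $E_1\subset E$ with $\deg E_1\geq-k$.

Choose bases and write $\bigoplus F_i=\bigoplus_tL_t$, where each $L_t$ is one of the $\xi_i^{-1}$. The Pl\"ucker coordinate $p_I$ of $E_1$ is a section of $(\det E_1)^{-1}\otimes\bigotimes_{t\in I}L_t$, which has degree at most $k$. Fix $I$ with $p_I\neq0$. At the generic point of $Y$, the bundle $E_1$ is the graph of a matrix with entries $\pm p_{I-t+t'}/p_I$, for $t\in I$ and $t'\notin I$. A non-zero entry is a rational section of $L_{t'}L_t^{-1}$ with at most $k$ zeros and at most $k$ poles.

In case (1) the entries are functions of degree less than $\gamma$, hence constants. So $E_1$ is a constant subspace of $H^0(N)$ on which the evaluation map vanishes, and $E_1=0$.

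In case (2) an entry vanishes whenever $L_t$ and $L_{t'}$ belong to different $F_i$. So $E_1=\bigoplus(E_1\cap F_i)$, and the kernel of $\sum\mu_{\xi_i}$ is the direct sum of the kernels of the $\mu_{\xi_i}$.
\end{proof}

\section{Curves of low degree in a Jacobian}

We need a version of the gonality for vector bundles.

\begin{defn}
Let $m\geq2$ and let $V$ be a finite-dimensional vector space. A non-zero subbundle $\cW\subset V\otimes\cO_Z$ is \emph{$m$-independent} if its fibres at $m$ general points form a direct sum in $V$. We let $\gon_m(Z)$ be the infimum of $-\deg\cW/\rk\cW$ over all $V$ and all $m$-independent $\cW$.
\end{defn}

Composing a pencil with a rational normal curve gives
\begin{equation}\label{gonm}
\gon_m(Z)\leq(m-1)\gon Z .
\end{equation}

\begin{prop}\label{sparse}
Let $u:JZ\to JY$ be a homomorphism, and let $c\geq1$ be an integer with $\|u\|^2\leq c\gon_m(Z)$. Then $u$ is $k$-sparse for $k=6000\,m^2c^6$.
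\end{prop}
\begin{proof}
We may assume that $\delta=\|u\|^2>0$. Let $\cL$ be a line bundle on $Y\times Z$ which induces $u$ and has degree $0$ on the fibres of both projections. Take general $N,N'$ of degree $h-1+r$, with $r$ to be chosen. By Lemma \ref{picard}, the bundles $F=p_*(N\cL)$ and $F'=p_*(N'\cL^{-1})$ have rank $r$ and degree $-\delta$. Let $\cW$ be the saturation of the image of
$$
\mu:F\otimes F'\to H^0(NN')\otimes\cO_Z .
$$
Its general fibre is $W_{\cL_z}$. We claim that, for some $r\leq54c^3$,
\begin{equation}\label{slope}
-\deg\cW/\rk\cW\leq 2\delta/(3c).
\end{equation}

Suppose that $\gamma>18c^2$, and take $r=3c$. Then $\mu$ is injective by Lemma \ref{indep}(1). So $\cW$ has rank $r^2$ and degree at least $-2r\delta$, which gives \eqref{slope}.

Suppose that $\gamma\leq18c^2$, and take $r=3c\gamma$. The curve $\Gamma=Y\times_{\PP^1}Y$ is a reduced divisor in $|A\boxtimes A|$ containing the diagonal. The fibres of $F\otimes F'$ are spaces of sections on $Y\times Y$. Those vanishing on $\Gamma$ form the subbundle $p_*(NA^{-1}\cL)\otimes p_*(N'A^{-1}\cL^{-1})$, which has degree $-2(r-\gamma)\delta$. Thus $\mu$ factors through the quotient bundle $G$, of degree $-2\gamma\delta$.

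Evaluation at sufficiently many points of $\Gamma$ embeds the sheaf $G$ in a sum of line bundles of degree $0$ on $Z$. Hence all subsheaves of $G$ have degree at most $0$, and all its quotients have degree at least $-2\gamma\delta$. So $\deg\cW\geq-2\gamma\delta$. Clearly $\rk\cW\geq r$, and \eqref{slope} follows again.

Since $2\delta/(3c)<\gon_m(Z)$, the bundle $\cW$ is not $m$-independent. Apply Lemma \ref{indep}(2) to a general tuple $(z_1,\ldots,z_m,N,N')$. It shows that $u(z_i-z_j)\in Y_k-Y_k$ for some $i\neq j$, because $2m^2r^2\leq k$. As $Z\times Z$ is irreducible and $Y_k-Y_k$ is closed, $u$ is $k$-sparse.
\end{proof}

\section{Sparse homomorphisms and gonality}

In Theorem \ref{main} nothing is known in advance about $Y$. We first bound its gonality from below.

\begin{lem}\label{trace}
Let $D$ be a correspondence on $Y\times Z$ with $l(D_{\rm red})\leq l$ and $e(D_{\rm red})\leq e$. Then
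$$
\Big(\frac{\rk u_D}{\gamma}-l\Big)\gon Z\leq l\,(2g_Z+\gamma e).
$$
\end{lem}
\begin{proof}
We may assume that $\rk u_D>\gamma l$. The splitting of $\tau_*K_Y$ gives
$$
H^0(K_Y)=\bigoplus_{i=1}^{\gamma}H^0(\PP^1,\cO(a_i))\cdot\omega_i,\qquad\omega_i\in H^0(K_YA^{-a_i}).
$$
The pullback $u_D^*:H^0(K_Y)\to H^0(K_Z)$ has rank $\rk u_D$. So it is non-zero on some summand $H^0(\cO(a))\cdot\omega$ with $a+1\geq(\rk u_D)/\gamma>l$.

Let $R\subset\PP^1\times Z$ be the reduced image of the support of $D$. It has degree $l'\leq l$ over $Z$ and degree $e'\leq\gamma e$ over $\PP^1$. The form $u_D^*(s\omega)$ is a weighted trace along $D$, so at a general point $z$ it depends only on $s|_{R_z}$. Hence the non-zero map $H^0(\cO(a))\otimes\cO_Z\to K_Z$ factors through the surjection onto $p_*\cO_R(a)$.

By duality for $R\to Z$, we obtain a non-zero section of $\omega_R(-a)$. So this line bundle has non-negative degree on some component $R_1$ of $R$. Let $l_1$ and $e_1\geq1$ be the degrees of $R_1$ over $Z$ and $\PP^1$. Adjunction gives
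$$
(a+2-l')\,e_1\leq(2g_Z-2+e')\,l_1\leq l\,(2g_Z+\gamma e).
$$
Finally $\gon Z\leq e_1$, because the normalisation of $R_1$ covers $Z$.
\end{proof}

\begin{prop}\label{gonY}
If $u:JZ\to JY$ is $k$-sparse, then
$$
\rk u\leq k\gamma^3\Big(1+\frac{2g_Z+\|u\|^2}{\gon Z}\Big).
$$
\end{prop}
\begin{proof}
Assume that $u\neq0$. Since $A(-y)$ is effective for all $y$, a translate of the image of $Z$ consists of effective classes of degree $k\gamma$. Let $l\leq k\gamma$ be the least degree in which some translate $\{L_z\}$ consists of effective classes. Then $1\leq l\leq h$. By minimality, $h^0(L_z)=1$ for general $z$, and the divisors $D_z\in|L_z|$ have no fixed point. They sweep out a correspondence $D$ with $u_D=u$ and $l(D)=l$.

Let $F$ be a general effective divisor of degree $h-l$ and let $y\in Y$ be general. Then $h^0(L_z(F))=1$ and $h^0(L_z(F-y))=0$ for general $z$. So the curve $z\mapsto L_z(F-y)$ does not lie in the theta divisor. It meets the theta divisor at each of the $e(D_{\rm red})$ points $z$ with $y\in D_z$. Hence $e(D_{\rm red})\leq\|u\|^2$, and Lemma \ref{trace} gives the result.
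\end{proof}

Once $\gamma$ is large, the degree of a correspondence over $Y$ is controlled by its homomorphism.

\begin{lem}\label{ebound}
Let $l\geq1$ and $\gamma\geq32\,l^3$. Every correspondence $D$ with $l(D)\leq l$ satisfies
$$
\|u_D\|^2\geq\frac{\gamma\, e(D)}{32\,l^2}.
$$
\end{lem}
\begin{proof}
Assume first that $D$ is effective and non-zero. Put $l_0=l(D)$, $e=e(D)$, $\delta=\|u_D\|^2$ and $r=\lfloor\gamma/(4l)\rfloor$. Take general $N,N'$ of degrees $h-1+r$ and $h+l_0$. By Lemma \ref{picard}, the bundle
$$
\mathcal Q=p_*(N(D))/(H^0(N)\otimes\cO_Z)
$$
has rank $l_0$ and degree $(r+l_0)e-\delta$. The line bundle $\mathcal B=p_*(N'(-D))$ has degree $-e-\delta$. Multiplication gives a map
$$
\mathcal Q\otimes\mathcal B\to\big(H^0(NN')/H^0(N)\cdot H^0(N')\big)\otimes\cO_Z .
$$

This map is generically injective. Indeed, $(l_0+1)(r+2l_0+1)<\gamma$, so multiplication is injective on $H^0(N')\otimes H^0(N(D_z))$ for general $z$, by Lemma \ref{indep}(1). Let $t$ span $H^0(N'(-D_z))$ and let $s\in H^0(N(D_z))$. If $ts\in H^0(N')\cdot H^0(N)$, then $t\otimes s\in H^0(N')\otimes H^0(N)$, and so $s\in H^0(N)$.

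It follows that $0\geq\deg(\mathcal Q\otimes\mathcal B)=re-(l_0+1)\delta$. Thus $\delta\geq\gamma e/(16l^2)$.

In general, write $D=D_+-D_-$ with $D_\pm$ effective and without common component. Since $D_+\cdot D_-\geq0$, formula \eqref{inter} gives $2\langle u_{D_+},u_{D_-}\rangle\leq l\,e(D)$. Therefore $\|u_D\|^2\geq(\gamma/(16l^2)-l)\,e(D)$, which suffices.
\end{proof}

\begin{cor}\label{unique}
Let $l\geq1$ and $\gamma\geq32\,l^3$.
\begin{enumerate}
\item A non-zero correspondence $D$ with $l(D)\leq l$ has $\rk u_D\geq\gamma/(32l^3)$.
\item If $2k\leq l$, every $k$-sparse homomorphism is induced by a correspondence $D$ with $l(D)\leq2k$.
\end{enumerate}
\end{cor}
\begin{proof}
By \eqref{opnorm} we have $\|u_D\|^2\leq l\,e(D)\rk u_D$, so (1) follows from Lemma \ref{ebound}.

For (2), fix $z_0$ and write $u(z-z_0)$ as the class of $D_z^+-D_z^-$, with $D_z^\pm$ effective of degree $k$. The divisors $D_z^\pm$ can be chosen algebraically over a Galois covering of $Z$. Their difference depends only on $z$, because $\gamma>2k$. So it descends to a divisor on $Y\times Z$, from which we discard the components that are fibres.
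\end{proof}

\section{From correspondences to isomorphisms}

\begin{prop}\label{criterion}
Let $f_1:X\to X_1$ be a covering, where $X$ has genus $n$ and $X_1$ has genus $g_1\geq2$. Let $T:P(f_1)\to JY$ be a homomorphism with $T^*\Theta_Y\equiv\Theta_X|_{P(f_1)}$. Let $k,c\geq1$ be integers and put $l=6k$. Assume that $T\circ(\pr_{1*}-\pr_{2*})$ is $k$-sparse on the normalisation of each component of $X\times_{X_1}X$, and that
$$
\gamma\geq64\,g_1l^3,\qquad\gon X\geq n/c,\qquad n>10^9g_1c^3l^{12}.
$$
Then $T$ is the restriction of $\pm\varphi_*$ for an isomorphism $\varphi:X\to Y$.
\end{prop}
\begin{proof}
\emph{Step 1: $T$ extends to $JX$.} By Corollary \ref{unique}(2), the given homomorphisms are induced by correspondences $D$ with $l(D)\leq2k$. For $x,x'$ in a general fibre of $f_1$, let $D(x,x')$ be the resulting divisor on $Y$. Corollary \ref{unique}(1), applied on the components of the triple fibre product, shows that
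\begin{equation}\label{cocycle}
D(x,x')+D(x',x'')=D(x,x'').
\end{equation}

Define a divisor $E(x)$ on $Y$ as follows. Its multiplicity at $y$ is the lower median of the integers $\mult_yD(x,x')$, where $x'$ runs through the fibre of $x$. Medians commute with translations, so \eqref{cocycle} gives $E(x)-E(x')=D(x,x')$. The absolute value of a median is at most twice the mean of the absolute values. Hence $\sum_y|\mult_yE(x)|\leq4k$.

Pass to a Galois covering of $X$ over which the points $x'$ are defined and all $D(x,x')$ split into graphs. There $E$ is an integral combination of these graphs, and it is Galois invariant. So it descends to a correspondence $E$ on $Y\times X$ with $l(E)\leq l$. The images of the maps $\pr_{1*}-\pr_{2*}$ generate $P(f_1)$. Therefore $v=u_E:JX\to JY$ extends $T$.

\emph{Step 2: $e=e(E)$ is small.} The differential of $v$ is an isometry on a subspace of codimension $g_1$. By Lemma \ref{ebound} and \eqref{opnorm},
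$$
\frac{\gamma e}{32\,l^2}\leq\|v\|^2\leq n+g_1le\leq n+\frac{\gamma e}{64\,l^2}.
$$
Thus $\gamma e\leq64\,l^2n$. We also have $\rk v\geq n-g_1\geq n/2$, so Lemma \ref{trace} gives $n/(2\gamma)-l\leq66\,cl^3$. Hence $n/\gamma\leq134\,cl^3$, and
$$
|v|^2\leq le\leq64\,l^3n/\gamma\leq10^4cl^6 .
$$

\emph{Step 3: $v$ preserves the polarisations.} Let $v^t:JY\to JX$ be the dual of $v$ and put $w=v^tv-1$. The Hermitian form of $w$ vanishes on a subspace of codimension $g_1$, so $\rk w\leq2g_1$. Moreover $|w|\leq10^4cl^6$.

Suppose that $w\neq0$. Then the composite $X\to JX\xrightarrow{w}JX$ is not constant. Pulling back $|2\Theta_X|$ gives
$$
\gon X\leq2\|w\|^2\leq4\cdot10^8g_1c^2l^{12}<n/c,
$$
a contradiction. So $v^*\Theta_Y\equiv\Theta_X$, and $v$ embeds $JX$ as a principally polarised factor of $JY$. Jacobians of smooth curves are indecomposable, so $v$ is an isomorphism. By the strong Torelli theorem, $v=\pm\varphi_*$.
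\end{proof}

\section{A curve in the Prym variety}

We now fix $C$, $B$ and the generators of $\pi$. Let $S$ consist of the generators and their inverses. Let $f:X\to C$ have degree $d$ and be unramified outside $B$, with fibre $U$.

We write $x\prec y$ if $x\leq c_0d^{\kappa\alpha}y$, where $\kappa$ depends only on $g$, and $c_0$ depends only on $\alpha$ and the fixed data. For instance, $\log d\prec1$. From now on $\alpha$ is small in terms of $g$, and $d$ is large in terms of $\alpha$ and the fixed data. So each of the finitely many quantities shown to be $\prec1$ may be assumed smaller than any given positive power of $d$.

The Abel--Prym map $x\mapsto dx-f^*f(x)$ has far too large a degree for Proposition \ref{sparse}. Instead, as in the trigonal and tetragonal constructions, we use the divisors on $X$ which lie over a fixed linear system on $C$.

\subsection{The monodromy of a linear system}
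Put $b=2g+1$ and $\Lambda=H_1(C,\ZZ)$, and let
$$
H=\Big\{(w_1,\ldots,w_b)\in\pi^b\ :\ \sum[w_i]=0\text{ in }\Lambda\Big\}.
$$
For $w\in\pi$, let $w^{(i)}\in\pi^b$ be the element with $w$ in position $i$ and $1$ elsewhere. Let $S_H\subset H$ consist of the elements $s^{(i)}(s^{(1)})^{-1}$ and $[s,s']^{(1)}$ for $s,s'\in S$, the elements $s^{(1)}$ for the loops $s$ around points of $B$, and their inverses.

\begin{lem}\label{distortion}
An element of $H$ which is a product of $L$ elements $s^{(i)}$, with $s\in S$, is a product of $O(L^3)$ elements of $S_H$.
\end{lem}
\begin{proof}
Multiplying by at most $L$ elements of $S_H$, we reduce to $w^{(1)}$, where $w$ is a word of length at most $L$ with $[w]=0$. Delete from $w$ the loops around $B$, and then sort the remaining letters. This writes $w$ as a product of at most $L^2$ conjugates of such loops and of commutators $[s,s']$, with conjugating words of length at most $L$. On the first factor, conjugation by $s^{(1)}$ agrees with conjugation by $s^{(1)}(s^{(2)})^{-1}\in S_H$.
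\end{proof}

\begin{lem}\label{C0}
There is a smooth connected quasi-projective curve $C_0\subset(C\setminus B)^b$, contained in a fibre of the Abel map to $\Pic^b(C)$, such that $\pi_1(C_0)$ maps onto $H$.
\end{lem}
\begin{proof}
Every line bundle of degree $b$ is non-special and very ample, and so it has a reduced divisor disjoint from $B$. Hence the Abel map is smooth at some point of each fibre. A general fibre $\Sigma$ is smooth. It is connected, because the monodromy of the hyperplane sections of $C$ is the full symmetric group (\cite[Chapter III, \S1]{ACGH}).

For a morphism of smooth connected varieties with connected general fibre and with a smooth point in every fibre, the sequence of fundamental groups of general fibre, source and target is exact (\cite[Lemma 1.5]{No}). So $\pi_1(\Sigma)$ maps onto $H$. By the Lefschetz theorem for smooth quasi-projective varieties (\cite[Part II, \S5.1]{GM}), a general linear curve section $C_0$ of $\Sigma$ has $\pi_1(C_0)\to\pi_1(\Sigma)$ surjective.
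\end{proof}

We fix such a $C_0$. It does not depend on $f$.

\subsection{Coverings which are not fragile}
Let $\psi$ be a map from $U^b$ to the unit sphere of a real Hilbert space. Its \emph{Gram norm} is the operator norm of the matrix $(\langle\psi(x),\psi(x')\rangle)_{x,x'}$. Its \emph{energy} is
$$
\cE(\psi)=\sum_{w\in S_H}\sum_{x\in U^b}|\psi(wx)-\psi(x)|^2 .
$$
If $w$ is a product of $L$ elements of $S_H$, the triangle inequality gives
\begin{equation}\label{triangle}
\sum_{x\in U^b}|\psi(wx)-\psi(x)|^2\leq L^2\cE(\psi).
\end{equation}

\begin{lem}\label{energy}
Assume that $f$ is not $\alpha$-fragile. There is a positive integer $m_0\prec1$ such that $d^b\prec\cE(\psi)$ for every $\psi$ of Gram norm at most $d^b/m_0$.
\end{lem}
\begin{proof}
\emph{An expanding piece.} Put $\varepsilon=d^{-\alpha}/\log_2d$ and start with the monodromy graph as a single piece. Suppose that a piece has a subset $I$ containing at most half of its vertices and joined to the rest of the piece by fewer than $\varepsilon|I|$ edges. Then delete these edges and split the piece. Continue as long as possible. A vertex lies on the smaller side at most $\log_2d$ times, so at most $d^{1-\alpha}$ edges are deleted. Since $f$ is not fragile, some final piece $U_0$ has more than $d^{1-\alpha}$ vertices. Its edge expansion is at least $\varepsilon$.

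\emph{A random walk.} Consider the following walk on $U_0$. From $x$, stay put with probability $1/2$. Otherwise choose $s\in S$ uniformly. If $sx\in U_0$, move to $sx$ and record the class $[s]\in\Lambda$; if not, stay put.

For a unitary character $\chi$ of $\Lambda$, let $P_\chi$ be the transition matrix in which each move is weighted by $\chi([s])$. It is Hermitian and positive semidefinite. By Cheeger's inequality, $P_1$ has spectral gap at least $\varepsilon^2/(8|S|^2)$. So $\tr P_1^t\leq2$ for some integer $t\prec1$.

Run $b$ independent copies of the walk for $t$ steps, starting from a uniform point $x\in U_0^b$. Let $x'$ be the endpoint and let $a\in\Lambda$ be the sum of all recorded classes. The law of $a$ has Fourier transform $(\langle P_\chi^t1,1\rangle/|U_0|)^b\geq0$, so $0$ is its most likely value. Hence
$$
p_0:={\rm Prob}(a=0)\geq(2bt+1)^{-2g}.
$$

The probability of reaching $x'$ with $a=0$, given $x$, is the entry at $(x,x')$ of the matrix $Q=\int(P_\chi^t)^{\otimes b}d\chi$. This matrix is positive semidefinite, and $\tr Q\leq(\tr P_1^t)^b\leq2^b$. Put $m_0=\lceil2^{b+1}d^{\alpha b}(2bt+1)^{2g}\rceil$. If $\psi$ has Gram norm at most $d^b/m_0$, then
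$$
\EE\big[1_{a=0}\langle\psi(x),\psi(x')\rangle\big]\leq\frac{\tr Q}{|U_0|^b}\cdot\frac{d^b}{m_0}\leq\frac{p_0}2 .
$$
Therefore
\begin{equation}\label{far}
\EE\big[1_{a=0}\,|\psi(x)-\psi(x')|^2\big]\geq p_0 .
\end{equation}

\emph{Comparison with the energy.} For $\lambda\in\Lambda$, let $c_\lambda\in\pi^b$ be a shortest word of class $\lambda$ in the first factor. Put $\tilde\psi(y,\lambda)=\psi(c_\lambda^{-1}y)$, so that $\tilde\psi(y,0)=\psi(y)$. Let the $b$ walkers move one at a time, which makes $bt$ steps. Before each step, the position $y$ is uniform in $U_0^b$.

Let $\lambda$ be the sum of the classes recorded so far. A move from $(y,\lambda)$ to $(s^{(i)}y,\lambda+[s])$ changes $\tilde\psi$ by $\psi(wy')-\psi(y')$, where
$$
y'=c_\lambda^{-1}y,\qquad w=c_{\lambda+[s]}^{-1}\,s^{(i)}c_\lambda\in H .
$$
By Lemma \ref{distortion}, the length of $w$ with respect to $S_H$ is $\prec1$. The number of possible pairs $(\lambda,s)$ is also $\prec1$. Summing \eqref{triangle} over these pairs, we find that the mean square of the change of $\tilde\psi$ in one step is $\prec\cE(\psi)/|U_0|^b$. Since $bt\prec1$,
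$$
\EE\,|\tilde\psi(x',a)-\tilde\psi(x,0)|^2\prec\cE(\psi)/d^b .
$$
The left side is at least $p_0$ by \eqref{far}, and $1\prec p_0$.
\end{proof}

\subsection{From subbundles to unit vectors}
The next lemma is a discrete form of the Bourguignon--Li--Yau argument for maps to Grassmannians.

\begin{lem}\label{bly}
Let $Z$ be the smooth completion of a connected \'etale covering of $C_0$ of degree $\nu$, with fibre $F$. Let $\cW\subset V\otimes\cO_Z$ be $m$-independent of rank $\rho$. Then there is a map $\psi$ from $F$ to the unit sphere of a real Hilbert space, of Gram norm at most $1+2\nu/m$, such that for all $w\in\pi_1(C_0)$
$$
\sum_{x\in F}|\psi(wx)-\psi(x)|^2\leq K_w\,\frac{-\deg\cW}{\rho}.
$$
The constant $K_w$ depends only on $C_0$ and $w$.
\end{lem}
\begin{proof}
Project $V$ generically onto a space of dimension $m\rho$ and saturate the image of $\cW$. This keeps $\cW$ $m$-independent and does not lower its degree. So we may assume that $\dim V=m\rho$.

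Fix a small disc $\Omega\subset C_0$ around the base point, with its normalised area measure. Let $\Omega_x\subset Z$, for $x\in F$, be its lifts, and let $\mu$ be the average of the lifted measures. Given a Hermitian metric $q$ on $V$, let $\Pi(z)$ be the orthogonal projection onto $\cW_z$, and put $\overline\Pi=\int\Pi\,d\mu$.

We claim that $\overline\Pi\leq2/m$ for a suitable $q$. Fix a metric $q_0$. On the complete symmetric space of metrics with $\det q=\det q_0$, consider the function
$$
\Phi(q)=\int\log\frac{\det q|_{\cW_z}}{\det q_0|_{\cW_z}}\,d\mu(z).
$$
Choose $q_0$-orthonormal bases of $\cW_{z_1},\ldots,\cW_{z_m}$, and let $\Delta(z_1,\ldots,z_m)$ be the Gram determinant of their union. It is the same for $q$ and for $q_0$. It is the squared norm of a non-zero holomorphic section of a line bundle on $Z^m$, so $\log\Delta$ is integrable. The determinant of a positive semidefinite matrix is at most the product of the determinants of its diagonal blocks. Hence $m\Phi(q)\geq\int\log\Delta\,d\mu^m$.

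Being bounded below, $\Phi$ has points of arbitrarily small gradient. Its gradient is the traceless part of $\overline\Pi$, and $\tr\overline\Pi=\rho$. This proves the claim, and we fix such a $q$.

Give the Hermitian operators on $V$ the inner product $\tr(A_1A_2)$. Let $\psi_0(x)$ be the mean of $\rho^{-1/2}\Pi$ over $\Omega_x$. The Gram matrix of $\psi_0$ has non-negative entries and row sums at most $2\nu/m$. So its norm is at most $2\nu/m$. Put
$$
\psi(x)=\psi_0(x)+(1-|\psi_0(x)|^2)^{1/2}e_x,
$$
where the $e_x$ are new orthonormal vectors. The $\psi(x)$ are unit vectors, and the Gram norm grows by at most $1$. Note that $1-|\psi_0(x)|^2$ is the variance of $\rho^{-1/2}\Pi$ on $\Omega_x$.

In the universal covering of $C_0$, choose a smooth connected relatively compact domain containing a lift of $\Omega$ and its translate by $w$. Each $x\in F$ gives a map from this domain to $Z$ which sends the two discs to $\Omega_x$ and $\Omega_{wx}$. The Poincar\'e inequality on the domain bounds both variances, and also $|\psi_0(wx)-\psi_0(x)|^2$, by a constant times the Dirichlet integral of the pullback of $\rho^{-1/2}\Pi$. As $x$ varies, these maps cover each point of $Z$ a bounded number of times. We conclude by the Chern--Weil formula $\int_Z|d\Pi|^2=-4\pi\deg\cW$.
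\end{proof}

\subsection{The curve}

\begin{prop}\label{curve}
Assume that $f$ is not $\alpha$-fragile. Then there are a curve $Z$, finite maps $q_1,\ldots,q_b:Z\to X$, a positive integer $\nu$ and a factorisation $X\xrightarrow{f_1}X_1\to C$ of $f$ with the following properties, where $\sigma=\sum q_{i*}:JZ\to JX$.
\begin{enumerate}
\item $\sigma(JZ)=P(f)$, and $g_Z\prec\nu$, $\|\sigma\|^2\prec\nu$, $\deg q_1\prec\nu/d$.
\item $\nu\prec\gon_m(Z)$ for some integer $m\geq2$ with $m\prec1$.
\item $g(X_1)\prec1$.
\item If $x,x'$ lie in a general fibre of $f_1$, then $x-x'=\sigma(z-z')$ for some $z,z'\in Z$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $X_1\to C$ be the \'etale abelian covering with group $\overline\Lambda=\Lambda/f_*H_1(X,\ZZ)$. Then $f$ factors through it. The kernel of $\pi\to\Lambda$ acts transitively on each fibre of the induced map $U\to\overline\Lambda$. Hence the orbits of $H$ on $U^b$ are the fibres of the sum map $U^b\to\overline\Lambda$. By Lemma \ref{C0}, the curve $C_0\times_{C^b}X^b$ has $|\overline\Lambda|$ components, each of degree $\nu=d^b/|\overline\Lambda|$ over $C_0$. Let $Z_j$ be their smooth completions.

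Send the orbits to orthonormal vectors. This map has energy $0$ and Gram norm $d^b/|\overline\Lambda|$. So $|\overline\Lambda|<m_0$ by Lemma \ref{energy}, which proves (3).

Put $m=3m_0$, so that $m\leq d^b$. Choose any $m$-independent bundle $\cW_j$ on each $Z_j$. Apply Lemma \ref{bly} to each of them, with mutually orthogonal Hilbert spaces. The resulting map $\psi$ on $U^b$ has Gram norm at most $1+2d^b/m\leq d^b/m_0$. Fix lifts of the elements of $S_H$ to $\pi_1(C_0)$. Lemmas \ref{energy} and \ref{bly} give
$$
d^b\prec\cE(\psi)\prec\sum_j\frac{-\deg\cW_j}{\rk\cW_j}.
$$
Taking infima, we find a component $Z=Z_j$ which satisfies (2).

Let $q_i:Z\to X$ be the projections. They are not constant, because $H$ maps onto each factor $\pi$. We have $\deg q_i\prec\nu/d$, and Riemann--Hurwitz gives $g_Z\prec\nu$ and $g(X)\prec d$. So $\|q_{i*}\|^2=g(X)\deg q_i\prec\nu$, and $\|\sigma\|^2\prec\nu$.

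Since $C_0$ lies in a fibre of the Abel map, $\sigma(JZ)\subset P(f)$. Conversely, let $(x_1,\ldots,x_b)\in U^b$ lie in the orbit corresponding to $Z$. Represent a class in the kernel of $f_*:H_1(X,\ZZ)\to\Lambda$ by a loop at $x_1$ avoiding $f^{-1}(B)$, and let $w\in\pi$ be its image. Then $w^{(1)}$ lies in $H$ and fixes $(x_1,\ldots,x_b)$. So it comes from a loop in $Z$, which $\sigma$ maps to the given class. This proves (1).

For (4), choose $z\in Z$ with $q_1(z)=x$, and let $z'$ be obtained by replacing the first coordinate by $x'$. Then $z$ and $z'$ have the same image in $C_0\times_{C^b}X_1^b$. By the description of the orbits, $z'$ lies on $Z$ as well.
\end{proof}

\section{The Prym--Torelli theorem}

\begin{proof}[Proof of Theorem \ref{main}]
(1) We use the notation of Proposition \ref{curve}. Put $n=g(X)$, $g_1=g(X_1)$ and $u=T\sigma:JZ\to JY$. The differential of $T$ is an isometry onto its image. So $\|u\|=\|\sigma\|$ and $\rk u=n-g\geq d-1$.

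By parts (1) and (2) of Proposition \ref{curve}, we have $\|u\|^2\prec\gon_m(Z)$ with $m\prec1$. By Proposition \ref{sparse}, the map $u$ is $k$-sparse for some $k\prec1$.

By \eqref{gonm}, $\nu\prec\gon Z$. Since $\gon Z\leq\deg q_1\cdot\gon X$ and $n\prec d$, we get $n\prec\gon X$. Proposition \ref{gonY} gives $d\prec\gamma^3$.

By Proposition \ref{curve}(4), $T(x-x')\in Y_k-Y_k$ for all $x,x'$ in a general fibre of $f_1$. Hence $T\circ(\pr_{1*}-\pr_{2*})$ is $2k$-sparse on each component of $X\times_{X_1}X$. The numbers $k$, $g_1$ and $n/\gon X$ are all $\prec1$, while $n\geq d$ and $d\prec\gamma^3$. So for $\alpha$ small and $d$ large, Proposition \ref{criterion} applies to the restriction of $T$ to $P(f_1)\subset P(f)$. It gives an isomorphism $\varphi:X\to Y$ such that $v=\pm\varphi_*$ agrees with $T$ on $P(f_1)$.

The homomorphism $(T-v)\sigma$ is $(k+b)$-sparse, and its rank is at most $g_1$. For $\alpha$ small and $d$ large we have $\gamma>32(2k+2b)^3g_1$. So it is zero by Corollary \ref{unique}. As $\sigma(JZ)=P(f)$, we conclude that $T=v|_{P(f)}$.

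(2) Let $f':Y\to C'$ be a finite morphism and let $T:P(f)\to P(f')\subset JY$ be an isomorphism of polarised abelian varieties. By (1) we may assume that $Y=X$ and $P(f')=P(f)$. The differentials vanishing on this subvariety form the space
$$
V=f^*H^0(K_C)=f'^*H^0(K_{C'}).
$$
In particular $C'$ has genus $g$.

Consider the subfield of $\CC(X)$ generated by the functions $\omega/\omega'$ and $d(\omega/\omega')/\omega'$, for non-zero $\omega,\omega'\in V$. It equals $f^*\CC(C)$. This is clear if $C$ is not hyperelliptic. If $C$ is given by $y^2=p(t)$, then $\omega=t\,dt/y$ and $\omega'=dt/y$ yield $t$ and $y$. The same subfield equals $f'^*\CC(C')$ for the same reason. So $f$ and $f'$ are isomorphic.
\end{proof}

\section{Applications to Prym maps}\label{sec:app}

We use two known results on expansion.

\begin{thm}[{\cite[Theorem 1.5]{MNP}}]\label{mnp}
Fix a compact hyperbolic surface $C$ and $\varepsilon>0$. Choose a homomorphism $\pi_1(C)\to S_d$ uniformly at random. With probability tending to $1$ as $d\to\infty$, the associated covering has the same Laplace eigenvalues as $C$ in $[0,3/16-\varepsilon]$, with the same multiplicities.
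\end{thm}

\begin{thm}[{\cite[Corollary 1.4]{BT}}]\label{bt}
For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that every non-abelian finite simple group $G$ has diameter at most $\max\{|G|^\varepsilon,C_\varepsilon\}$ with respect to every symmetric generating set.
\end{thm}

\begin{lem}\label{diam}
If $f$ is $\alpha$-fragile and $d^\alpha\geq2$, then its monodromy group $G$ has diameter at least $d^\alpha/2$ with respect to $S$.
\end{lem}
\begin{proof}
The pieces have at most $d/2$ vertices, and $G$ is transitive. By averaging, some element of $G$ moves at least $d/2$ points out of their pieces. So some $s\in S$ moves at least $d/(2\diam G)$ points out of their pieces. Each such point accounts for a deleted edge, whence $d/(2\diam G)\leq d^{1-\alpha}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{app}]
(1) By Theorem \ref{mnp}, with probability tending to $1$ the covering $X$ is connected and $\lambda_1(X)\geq\min\{\lambda_1(C),1/8\}$. A lower bound for $\lambda_1(X)$ gives a lower bound $\varepsilon>0$, independent of $d$, for the edge expansion of the monodromy graph (\cite{Br}). To cut such a graph into pieces with at most $d/2$ vertices one must delete at least $\varepsilon d/2$ edges. So for large $d$ the covering is not fragile, and Theorem \ref{main} applies. Finally, each subgroup of index $d$ is the stabiliser of $1$ for exactly $(d-1)!$ transitive homomorphisms to $S_d$.

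(2) Theorem \ref{bt} with $\varepsilon=\alpha/(2M)$ gives $\diam G\leq d^{\alpha/2}$ for large $d$. By Lemma \ref{diam} the covering is not fragile. In each degree there are only finitely many coverings unramified outside $B$.

(3) Let $\cR$ be an irreducible component of the moduli space of \'etale coverings of some degree in genus $g$. It is finite and surjective over $\cM_g$. The points of $\cR$ which are alone in their fibre of the Prym map form a constructible set. If the Prym map is not generically injective on $\cR$, this set lies over a proper closed subset of $\cM_g$.

There are countably many components in all degrees together. Choose $C$ outside all the resulting closed subsets. Then the Prym map is generically injective on every component which contains a covering of $C$ determined by its Prym variety. Now apply (2) to this $C$.
\end{proof}

\begin{rem}
Theorem \ref{app}(2) with $M=1$ covers the Galois coverings with non-abelian simple group. Combining the last argument with Theorem \ref{app}(1) also shows that, in every genus $g\geq2$, the components on which the Prym map is generically injective account for a proportion tending to $1$ of the subgroups of index $d$.
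\end{rem}

Fragility entered only through the lower bound for $\gon_m(Z)$, and we know of no fragile covering of large degree which fails to be determined by its Prym variety. This suggests the following.

\begin{question}
Is the Prym map of \'etale coverings of degree $d$ of curves of genus $g$ injective for every $g\geq2$ and all sufficiently large $d$?
\end{question}

\end{document}
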